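\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}
\title{All $U$-spin sum rules for charm decay rates and CP asymmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine in closed form all linear $U$-spin sum rules for the rates and CP-violating rate differences of charm decays into pure multiplets, for any number of particles and at every order in the breaking $\varepsilon$. Unlike for amplitudes, the attainable order is set by the largest multiplet and does not grow with the multiplicity. Without the $\Delta^-$ quartet, every rate sum rule is broken by $\mathcal{O}(\varepsilon^2)$ at the latest, and every CP sum rule at $\mathcal{O}(\varepsilon)$. With it, exactly one sum rule of each kind holds one order longer.
\end{abstract}

\section{Introduction}

After observing CP violation in charm decays~\cite{LHCb19}, LHCb determined the individual asymmetries~\cite{LHCb22}
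\begin{align}
a_{CP}^{\mathrm{dir}}(D^0\to K^+K^-)&=(7.7\pm5.7)\cdot10^{-4}\,,\\
a_{CP}^{\mathrm{dir}}(D^0\to\pi^+\pi^-)&=(23.2\pm6.1)\cdot10^{-4}\,.
\end{align}
Their sum vanishes in the $U$-spin limit. The breaking parameter $\varepsilon\propto m_s-m_d$ is about $30\%$, so one would like relations with smaller corrections. We say that a sum rule has \emph{order $b$} if its corrections are $\mathcal{O}(\varepsilon^b)$.

For amplitudes, all sum rules are known from the work of Gavrilova, Grossman and Schacht~\cite{GGS,GS}, see also Ref.~\cite{Hassan}. Their maximal order grows linearly with the number of multiplets. The review~\cite{Schacht} therefore anticipated high-order precision sum rules for multi-body decays.

For observables the picture has been incomplete. Second-order rate sum rules were found in Refs.~\cite{GR,WW}. Ref.~\cite{Master} used the Shmushkevich method~\cite{Shm} to obtain a second-order master sum rule for every charm system. It noted that other sum rules exist and left their classification to future work. The program FlaSR~\cite{FlaSR} generates higher-order sum rules for squared amplitudes system by system, with no guarantee of completeness. CP sum rules are known in the $U$-spin limit~\cite{GR,Gronau,Geng}, and Ref.~\cite{GS18} found that none survives first-order breaking in one system of three-body baryon decays.

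Here we solve the classification problem. Individual members of our list appear in, or can be generated with, the works above. What is new is the general formula and the proof that there are no others. In Sec.~\ref{sec:rates} we state the result for rates, and in Sec.~\ref{sec:cp} we deduce the one for CP asymmetries. Secs.~\ref{sec:proof} and \ref{sec:second} contain the proof. In Sec.~\ref{sec:ext} we extend the limits on the order to mixed states and non-linear relations. Sec.~\ref{sec:concl} gives our conclusions.

\section{Rate sum rules at any order \label{sec:rates}}

We use the framework of Ref.~\cite{GGS}. A system consists of $k$ multiplets with $U$-spins $u_i=n_i/2>0$, one of which may be the Hamiltonian. All are crossed into the final state. Identical multiplets are distinguished by their momenta, and all channels are taken to be open. Let $V$ be the tensor product of the multiplets and $N=\sum_iu_i$. Let $V_M$ be the subspace with $\sum_im_i=M$, and $P_j$ the projector on total $U$-spin $j$.

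The channels $m=(m_1,\dots,m_k)$ label an orthonormal basis of $V_0$. The amplitudes with their CKM factors removed form a vector $A\in V_0$. Since $r$ insertions of the spurion carry $U$-spin $r,r-2,\dots$, its general form is~\cite{GGS}
\begin{align}
A=\sum_j\varepsilon^jA_j(\varepsilon^2)\,,\qquad A_j\in P_jV_0\,, \label{eq:A}
\end{align}
where the $A_j$ are arbitrary complex power series. A rate sum rule of order $b$ is a real function $w$ on the channels such that
\begin{align}
\sum_mw(m)\,|A_m|^2=\mathcal{O}(\varepsilon^b)
\end{align}
for all $A_j$. We call the space of these functions $K_b$, and write $W$ for the diagonal matrix with entries $w(m)$. Switching on one or two constant $A_j$ at a time shows that
\begin{align}
w\in K_b\quad\Longleftrightarrow\quad P_jWP_l=0\ \text{ whenever }\ j+l<b\,. \label{eq:K}
\end{align}

Phase space does not change this condition, provided that the integrand can be Taylor expanded in the hadron masses once all channels are mapped to a common integration domain. Indeed, the $\varepsilon^r$ term of a mass is a polynomial in $m_i$ of degree at most $r$ and parity $(-1)^r$, and on $V_0$ each factor $m_i$ changes $j$ by one unit. The amplitude times the square root of the phase-space density is then again of the form~(\ref{eq:A}). Under this assumption, which fails near thresholds, the sum rules hold for integrated rates at the same order, as conjectured in Ref.~\cite{FlaSR}.

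To state the result we define
\begin{align}
\tau_i(m)&=(-1)^{u_i-m_i}\binom{2u_i}{u_i-m_i}\,,\\
G_b&=\mathrm{span}\big\{\,\tau_i(m)\,p(m)\ :\ 1\le i\le k\,,\ \deg p\le 2u_i-b\,\big\}\,,
\end{align}
where $p$ is a polynomial in $m_1,\dots,m_k$. Our main result is that \emph{for every system}
\begin{align}
K_b=G_b\qquad\text{for all }b\ge3\,. \label{eq:main}
\end{align}
At the two lowest orders we find
\begin{align}
K_2&=\begin{cases}
G_2&\text{if there is a doublet, or if }k\le4\,,\\
G_2&\text{if all multiplets are triplets and $k$ is even}\,,\\
G_2+\mathbb{R}\,\delta_{m,0}&\text{if all multiplets are triplets and $k$ is odd}\,,
\end{cases}\label{eq:K2}\\
K_1&=K_2+\{w:\ w(-m)=-w(m)\}\,. \label{eq:K1}
\end{align}
As $\tau_i$ vanishes nowhere, the highest order of a rate sum rule is exactly
\begin{align}
b_{\max}=2\max_iu_i\,. \label{eq:bmax}
\end{align}
For amplitudes it is $\sum_iu_i$~\cite{GGS}.

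These cases cover charm decays into ordinary hadrons. The Hamiltonian is a triplet, and the only larger multiplets are baryon quartets like $(\Delta^-,\Sigma^{*-},\Xi^{*-},\Omega^-)$. There is not enough energy for two quartets. A single quartet must come with a doublet, because $N$ is an integer. Beyond first order, the following weights therefore span all sum rules:
\begin{center}
\begin{tabular}{lll}
\hline
Order & Weight $w(m)$ & Present for\\
\hline
2 & $\tau_i=(1,-2,1)$ & each triplet $i$\\
2 & $\delta_{m,0}$ & an odd number of triplets and nothing else\\
2 & $m_i\,\tau_\Delta$ & a quartet $\Delta$ and each multiplet $i$\\
3 & $\tau_\Delta=(1,-3,3,-1)$ & a quartet $\Delta$\\
\hline
\end{tabular}
\end{center}

The first line, applied to the Hamiltonian, is the master sum rule of Ref.~\cite{Master}. For a $D$ meson decaying into any number of charged pions and kaons it is thus the \emph{only} rate sum rule that survives first-order breaking.

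The third line is of Shmushkevich type for $i=\Delta$, and in general not otherwise. As a check, take a quartet, a triplet and three doublets. There are 11 pairs of channels $\pm m$, and three singlets with six real bilinears. At least five sum rules must then be even in $m$. The table gives five, of which the Shmushkevich method gives two.

The last line has the coefficients of Okubo's decuplet mass relation~\cite{Okubo}. For two-body $\Xi_c^0$ decays, with $t=\tan\theta_C$, it reads
\begin{align}
&\frac{\Gamma(\Delta^-\pi^+)-3\Gamma(\Sigma^{*-}K^+)}{t^4}
-\frac{3\left[\Gamma(\Sigma^{*-}\pi^+)-\Gamma(\Xi^{*-}K^+)\right]}{2t^2}\nonumber\\
&\hspace{4cm}+3\Gamma(\Xi^{*-}\pi^+)-\Gamma(\Omega^-K^+)=\mathcal{O}(\varepsilon^3)\,.
\end{align}
This is one order beyond the relations given for these channels in Ref.~\cite{WW}.

\section{CP sum rules beyond the $U$-spin limit \label{sec:cp}}

In this section $V$, $P_j$, $K_b$ and $G_b$ refer to the hadrons alone, without the Hamiltonian. The basis of $V_0$ then labels the singly Cabibbo-suppressed channels. With $\lambda_q=V_{cq}^*V_{uq}$, their Standard Model amplitudes are
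\begin{align}
\frac{\lambda_s-\lambda_d}{2}\,A_m-\frac{\lambda_b}{2}\,B_m\,,
\end{align}
where $A$ stems from a triplet operator and $B$ from a singlet. The coefficient $\langle1\,0;j\,0|J\,0\rangle$ is non-zero precisely for $J=j\pm1$. Eq.~(\ref{eq:A}) therefore gives
\begin{align}
A=\sum_j\varepsilon^{|j-1|}A_j(\varepsilon^2)\,,\qquad B=\sum_l\varepsilon^lB_l(\varepsilon^2)\,,
\end{align}
with arbitrary $A_j\in P_jV_0$ and $B_l\in P_lV_0$.

The rate differences $\delta\Gamma_m=\Gamma_m-\overline\Gamma_m$ equal $\mathrm{Im}(A_m^*B_m)$ times a common factor. Let $C_b$ be the space of real $w$ with $\sum_mw(m)\,\delta\Gamma_m=\mathcal{O}(\varepsilon^b)$. The strong phases are arbitrary, so
\begin{align}
w\in C_b\quad\Longleftrightarrow\quad P_jWP_l=0\ \text{ whenever }\ |j-1|+l<b\,. \label{eq:C}
\end{align}
Let $b\ge2$. The pairs $(j,l)$ in Eq.~(\ref{eq:C}) all have $j+l\le b$. They include $(0,0)$ and every such pair with $j\ge1$. Since $W$ is symmetric, the remaining pairs $(0,l)$ follow by transposition. Hence $C_b=K_{b+1}$, and Eq.~(\ref{eq:main}) yields, for every system,
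\begin{align}
C_b=G_{b+1}\qquad\text{for all }b\ge2\,. \label{eq:cp}
\end{align}

For $b=1$ we use $U$-spin conjugation. On $V_0$, a rotation by $\pi$ sends $|m\rangle$ to $(-1)^N|{-m}\rangle$ and acts on spin $j$ as $(-1)^j$. Consequently,
\begin{align}
w(-m)=\pm w(m)\quad\Longrightarrow\quad P_jWP_l=0\ \text{ unless }\ (-1)^{j+l}=\pm1\,. \label{eq:parity}
\end{align}
The only condition for $C_1$ is $P_1WP_0=0$. Every even $w$ satisfies it, and an odd $w$ does so exactly if it lies in $K_3$. Thus $C_1$ is spanned by $G_3$ and the familiar relations $\delta\Gamma_m+\delta\Gamma_{-m}=\mathcal{O}(\varepsilon)$~\cite{GR,Gronau}.

Without a quartet $G_3=0$. In particular, \emph{no $U$-spin sum rule for the rate differences of $D$ meson decays survives first-order breaking, at any multiplicity}. This does not conflict with the improved sum rules of Ref.~\cite{MNS}, which use input beyond $U$-spin. With one quartet, exactly one sum rule survives:
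\begin{align}
\delta\Gamma(\Delta^-)-3\,\delta\Gamma(\Sigma^{*-})+3\,\delta\Gamma(\Xi^{*-})-\delta\Gamma(\Omega^-)=\mathcal{O}(\varepsilon^2)\,.
\end{align}
Each term is summed over the channels of the system that contain the given baryon. The simplest case is
\begin{align}
\delta\Gamma(\Xi_c^0\to\Sigma^{*-}\pi^+)=\delta\Gamma(\Xi_c^0\to\Xi^{*-}K^+)+\mathcal{O}(\varepsilon^2)\,,
\end{align}
where both sides start at $\mathcal{O}(\varepsilon)$. At higher multiplicity the use of this sum rule is limited by closed channels, such as $\Xi_c^+\to\Omega^-K^+K^+$.

\section{Proving completeness \label{sec:proof}}

For later use we also allow half-integer $N$. We set $M=0$ for integer $N$ and $M=1/2$ otherwise, and define $K_b$ by Eq.~(\ref{eq:K}) on $V_M$. All vector spaces can be taken real.

\paragraph{The sum rules hold.}
The function $\tau_i$ is proportional to $(-1)^{u_i-m_i}\langle u_i\,m_i;u_i\,{-m_i}|n_i\,0\rangle$. It is therefore the zero component of a tensor operator of rank $n_i$, and $P_j\tau_iP_l=0$ for $j+l<n_i$. A polynomial $p(m)$ changes the total spin by at most $\deg p$. Hence $G_b\subset K_b$.

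For the converse we show that
\begin{align}
K_b=G_b+K_{b+1} \label{eq:step}
\end{align}
if $b\ge3$, and also if $b=2$ and either $N$ is a half-integer or $k\le4$. Since $K_b=0$ for $b>2N$, and $G_{b+1}\subset G_b$, downward induction then gives $K_b=G_b$ in all these cases.

\paragraph{The leading violation of a sum rule.}
Let $x_i$ be the raising operator of multiplet $i$. Acting on the lowest state of $V$ identifies $V$ with the ring
\begin{align}
V=S/(\varphi_1,\dots,\varphi_k)\,,\qquad S=\mathbb{R}[x_1,\dots,x_k]\,,\qquad\varphi_i=x_i^{n_i+1}\,.
\end{align}
For $v\in V$, let $v_{(i)}$ be the polynomial multiplying $x_i^{n_i}$, and $[v]$ the coefficient of $\prod_ix_i^{n_i}$. The pairing $[vv']$ is non-degenerate. In the orthonormal basis it is a constant times $\sum_mv_mv'_{-m}$.

The total raising operator is $\ell=\sum_ix_i$. Its kernel is $\omega=\bigoplus_j\omega_j$, where $\omega_j$ consists of the highest-weight vectors of spin $j$ and has degree $N+j$. It is a module over $\bar S=S/(\ell)$, with $x_i\,\omega_j\subset\omega_{j+1}$.

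For $f\in\omega_j$ let $|f,\mu\rangle$ be the multiplet with $|f,j\rangle=f$, and put
\begin{align}
\tilde f=(-1)^{j-M}c_j^{-1/2}\,|f,M\rangle\,,\qquad c_j=\binom{2j}{j+M}\,.
\end{align}
The $+1$ component of the vector operator $U_i$ is $-x_i/\sqrt2$, and $\langle j\,M;1\,0|j{+}1\,M\rangle^2=2c_j/c_{j+1}$. It follows that
\begin{align}
m_i\tilde f=\widetilde{x_if}+(\text{terms of spin}\le j)\,. \label{eq:raise}
\end{align}
To $w\in K_b$ we assign the symmetric bilinear form
\begin{align}
\beta_w(f,g)=\langle\tilde f|W|\tilde g\rangle\,,\qquad f\in\omega_j\,,\quad g\in\omega_l\,,\quad j+l=b\,.
\end{align}
It vanishes exactly if $w\in K_{b+1}$. The matrix $W$ commutes with $m_i$, and the lower terms in Eq.~(\ref{eq:raise}) drop out by Eq.~(\ref{eq:K}). Therefore $\beta_w(x_if,g)=\beta_w(f,x_ig)$ for spins adding up to $b-1$. In other words, $\beta_w$ is a linear functional on the part of $\omega\otimes_{\bar S}\omega$ with $j+l=b$. It is determined by its values on symmetric tensors.

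We compute this form for the elements of $G_b$. Let $T_q$ be the tensor operator of rank $n=n_i$ with $T_0=\tau_i$. Its lowest component is a multiple of the $n$-th power of the lowering operator of multiplet $i$, so $T_{-n}\,g\propto g_{(i)}$. For $j+l=n$ the Wigner--Eckart theorem gives
\begin{align}
\langle f,M|T_0|g,M\rangle=\pm(-1)^{j-M}\sqrt{c_jc_l\Big/\tbinom{2n}{n}}\;\langle f,-j|T_{-n}|g,l\rangle\,,
\end{align}
where the overall sign depends only on $n$ and $M$. The state $|f,-j\rangle$ is $f$ rotated by $\pi$, so $\langle f,-j|v\rangle\propto(-1)^{N-j}[fv]$. The dependence on $j$ thus cancels in $\beta_{\tau_i}$. Using Eq.~(\ref{eq:raise}) again, we obtain for homogeneous $p$ of degree $n_i-b$
\begin{align}
\beta_{p\tau_i}(f,g)=\kappa_i\,[\,p(x)\,f\,g_{(i)}\,]\,,\qquad\kappa_i\neq0\,. \label{eq:beta}
\end{align}

Eq.~(\ref{eq:step}) follows if these functionals span the dual of the space of symmetric tensors, that is, if their only common zero is $0$. So let $X=\sum_\alpha f^\alpha\otimes g^\alpha\in\omega\otimes_{\bar S}\omega$ be symmetric, with $j+l=b$, and be annihilated by all of them. As the pairing is non-degenerate, this means
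\begin{align}
\sum_\alpha g^\alpha_{(i)}\,f^\alpha=0\ \text{ in }V\qquad\text{for every }i\,. \label{eq:hyp}
\end{align}
For $n_i<b$ this holds automatically, since the degree $2N+b-n_i$ exceeds $2N$. We have to show that $X=0$.

\paragraph{Passing to the Koszul complex.}
We use standard properties of Tor and of Koszul complexes~\cite{Eisenbud}. Tensor products are over $\bar S$ unless marked otherwise. Let $L$ be the free $\bar S$-module with generators $\xi_i$ of degree $n_i+1$, and consider the Koszul complex $\Lambda^\bullet L$ with $\partial\xi_i=\varphi_i$.

The $\varphi_i$ form a regular sequence in $S$, so the homology of this complex is $\mathrm{Tor}^S(V,\bar S)$. We can also compute this Tor by resolving $\bar S$ with the map $\ell:S\to S$. This gives
\begin{align}
H_0=Q\equiv V/\ell V\,,\qquad H_1\cong\omega\,,\qquad H_2=0\,.
\end{align}
Write $H_1=Z/Z_0$ with $Z=\ker(\partial:L\to\bar S)$ and $Z_0=\partial\Lambda^2L$. For $f\in\omega$ we have $\ell f=\sum_i\varphi_if_{(i)}$ in $S$. The isomorphism is therefore $f\mapsto\sum_if_{(i)}\xi_i$, and it raises degrees by one.

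We lift $X$ to a symmetric element $\hat X\in Z\otimes Z$ of degree $2N+2+b$. Let $\iota:Z\otimes Z\to L\otimes L$ be the natural map.

\paragraph{The map $\iota$ is injective in this degree.}
We bound the degrees of its kernel through Tor, an idea familiar from Ref.~\cite{EHU}. Since $L$ is free, $Z\otimes L$ embeds in $L\otimes L$. With $I=\partial L$, the exact sequences $0\to Z\to L\to I\to0$ and $0\to I\to\bar S\to Q\to0$ give
\begin{align}
\ker\iota=\mathrm{Tor}_1^{\bar S}(Z,I)=\mathrm{Tor}_2^{\bar S}(Z,Q)=\mathrm{Tor}_4^{\bar S}(Q,Q)\,.
\end{align}
The ring $\bar S$ is a polynomial ring in $k-1$ variables. The last group is thus the fourth Koszul homology of $Q\otimes_{\mathbb R}Q$ with respect to the $k-1$ elements $x_i\otimes1-1\otimes x_i$. It is a subquotient of
\begin{align}
Q\otimes_{\mathbb R}Q\otimes_{\mathbb R}\Lambda^4\mathbb{R}^{k-1}\,,
\end{align}
where the last factor has degree four. Every state of positive weight lies in the image of $\ell$, so $Q$ vanishes above degree $\lfloor N\rfloor$. Hence $\iota$ is injective in degree $2N+2+b$ if $k\le4$ or if
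\begin{align}
2N+2+b>2\lfloor N\rfloor+4\,.
\end{align}
This covers all cases listed below Eq.~(\ref{eq:step}).

\paragraph{Using the symmetry of $X$.}
Eq.~(\ref{eq:hyp}) says that the image of $\hat X$ in $(Z/Z_0)\otimes L$ vanishes. Thus $\iota\hat X=(\partial\otimes1)Y$ for some $Y\in\Lambda^2L\otimes L$. Since $(1\otimes\partial)\iota\hat X=0$, the element $(1\otimes\partial)Y\in\Lambda^2L$ is a cycle. As $H_2=0$, it equals $\partial\eta$ for some $\eta\in\Lambda^3L$.

Define $D:\Lambda^3L\to\Lambda^2L\otimes L$ by $D(\xi_r\wedge\xi_s\wedge\xi_t)=(\xi_s\wedge\xi_t)\otimes\xi_r+\text{cyclic}$. It satisfies $(1\otimes\partial)D=\partial$, so $Y-D\eta\in\Lambda^2L\otimes Z$. Applying $\partial\otimes1$ we find
\begin{align}
\iota\hat X=\iota X'+(\partial\otimes1)D\eta\,, \label{eq:split}
\end{align}
with $X'$ in the image of $Z_0\otimes Z$. The last term is an antisymmetric tensor, because
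\begin{align}
(\partial\otimes1)D(\xi_r\wedge\xi_s\wedge\xi_t)=\varphi_r\,(\xi_s\otimes\xi_t-\xi_t\otimes\xi_s)+\text{cyclic}\,.
\end{align}
It drops out when we symmetrize Eq.~(\ref{eq:split}). All elements can be chosen homogeneous, so by injectivity $\hat X$ is the symmetric part of $X'$. Each term of this has one factor in $Z_0$, and therefore $X=0$. This proves Eq.~(\ref{eq:step}), and with it Eq.~(\ref{eq:main}) and the case $k\le4$ of Eq.~(\ref{eq:K2}).

\section{Completing the second order \label{sec:second}}

We return to integer $N$. By Eq.~(\ref{eq:parity}), the even and odd parts of a sum rule are separately sum rules. Every odd $w$ lies in $K_1$, and every even $w\in K_1$ lies in $K_2$, which proves Eq.~(\ref{eq:K1}). Every odd $w\in K_2$ lies in $K_3=G_3$. It remains to find the even $w$ with $P_0WP_0=0$.

\paragraph{Systems with a doublet.}
Let multiplet $k$ be a doublet. The singlets of $V$ correspond to the spin-$1/2$ multiplets in the product $V'$ of the other factors. For even $w$, the channels with $m_k=\pm1/2$ contribute equally to $P_0WP_0$. The restriction $w'$ of $w$ to $m_k=-1/2$ therefore satisfies $P_{1/2}W'P_{1/2}=0$ on $V'_{1/2}$.

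This is the condition $w'\in K_2$ for a system with half-integer $N$. By Sec.~\ref{sec:proof}, $w'=\sum_{i<k}\tau_ip_i$ with $\deg p_i\le n_i-2$. The parity of $\tau_i$ is $(-1)^{n_i}$, so any monomial of $p_i$ that gives an odd term has degree at most $n_i-3$. We multiply these monomials by $-2m_k$. The result is an even element of $G_2$ that agrees with $w$ for $m_k=-1/2$, and hence everywhere.

\paragraph{An even number of triplets.}
We may assume $k\ge6$. We build a bra and a ket from pair singlets $\sum_\mu(-1)^\mu|\mu,-\mu\rangle$. Since $W$ is diagonal, the $m_i$ alternate as $\mu,-\mu,\mu,\dots$ along any chain of pairs taken in turn from the bra and the ket. The signs cancel between bra and ket.

Divide the multiplets into blocks of even size. Choose vectors $y_a$ with entries $\pm1$ on block $a$, zero elsewhere, and sum zero. Making each block a closed chain gives
\begin{align}
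\sum_{\mu_a=0,\pm1}w\Big(\sum_a\mu_ay_a\Big)=0\,.
\end{align}
For one, two and three blocks this yields successively
\begin{align}
w(y_1)=-\tfrac12w(0)\,,\qquad\sum_{a=1}^2w(y_a)=\tfrac12w(0)\,,\qquad\sum_{a=1}^3w(y_a)=\tfrac32w(0)\,.
\end{align}
By the first two relations, $\psi=w(m)-w(0)$ depends only on the support of $m$. All three together show that $\psi$ is additive on disjoint supports. In particular, $\psi(\{1,2\})+\psi(\{3,4\})$ is independent of the pairing, and likewise for any four indices. Hence $\psi(\{i,j\})=d_i+d_j$ for some constants $d_i$, and $\psi=\sum_id_im_i^2$. The first relation fixes $w(0)$, and $w=\sum_id_i(m_i^2-\frac23)=\frac13\sum_id_i\tau_i\in G_2$.

\paragraph{An odd number of triplets.}
Let $k\ge5$. The state $m=0$ is odd under a rotation by $\pi$ and so has no singlet component. Thus $\delta_{m,0}\in K_2$.

For the converse we take blocks of odd size, with sign vectors $y_a$ of sum one. We make each block an open chain, with one end unpaired in the bra and the other in the ket. Coupling the free ends to singlets shows that $\mu\mapsto w(\sum_a\mu_ay_a)$ is a sum rule for the system with one triplet per block. For three blocks the singlet is totally antisymmetric, and
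\begin{align}
w(y_1-y_2)+w(y_2-y_3)+w(y_3-y_1)=0\,. \label{eq:three}
\end{align}

We first show that $w$ depends only on the support of $m$, starting with $k=5$. Let $\alpha_{ij}=\alpha_{ji}$ be its value on the support $\{i,j\}$. For $r=3,4,5$ let $\gamma_r$ be its value at $m_1=m_2=1$, $m_r=0$. Eq.~(\ref{eq:three}) gives $\gamma_r+\gamma_s=-\alpha_{rs}$. Solving these equations, and using that $w$ is even, we get
\begin{align}
2\gamma_5=\alpha_{34}-\alpha_{35}-\alpha_{45}=\alpha_{12}-\alpha_{15}-\alpha_{25}\,.
\end{align}
With $\rho_i=\sum_{j\ne i}\alpha_{ij}$, the second equality becomes $\rho_1+\rho_2-\rho_3-\rho_4=3(\alpha_{12}-\alpha_{34})$. So $\alpha_{ij}-(\rho_i+\rho_j)/3$ agrees on any two disjoint pairs and is therefore constant. It follows that $\alpha_{ij}=d_i+d_j$ and $\gamma_5=-d_5$, independently of the arrangement of signs.

For $k>5$, take a channel with at least four non-zero entries and pick a $+1$ and a $-1$. We use five blocks: these two entries, another $+1$, the rest of the support, and the zeros. The result for $k=5$ shows that exchanging the two chosen signs leaves $w$ unchanged. For two non-zero entries this holds because $w$ is even.

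For $m\neq0$ we can thus write $w=\chi(E)$, where $E$ is the set of zeros of $m$. Eq.~(\ref{eq:three}) states that $\chi(E_1)+\chi(E_2)+\chi(E_3)=0$ for every partition into three odd sets. The sum rule $\sum_id_i(m_i^2-\frac23)$ has $\chi(\{i\})=\frac13\sum_jd_j-d_i$. Since $k\neq3$, we can subtract such a sum rule to make all $\chi(\{i\})$ vanish.

Taking $E_3$ to be a single point now shows that $\chi(E)$ is unchanged when one element of $E$ is replaced. So $\chi(E)=\chi_s$ depends only on $|E|=2s+1$. With $r=(k-3)/2$ we have $\chi_0=0$ and $\chi_s+\chi_t+\chi_{r-s-t}=0$. Hence $\chi_s=s\chi_1$ and $\chi_r=0$, so $\chi=0$. What is left of $w$ is a multiple of $\delta_{m,0}$. This completes the proof of Eq.~(\ref{eq:K2}).

\section{Including mixed states and non-linear relations \label{sec:ext}}

States such as $\pi^0$, $\eta$ and $\eta'$ mix the central member $|t\rangle$ of a triplet with one or two singlets. We describe this by a fixed real orthogonal matrix, and $W$ is now diagonal in the mass basis. The sum rules for the Hamiltonian triplet and for the quartet remain valid when all mixed states are summed over, since $W$ then acts on these as the identity.

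No higher order can be reached. $U$-spin does not relate different irreducible representations. For each particle we may therefore keep only the amplitudes of the triplet, or only those of one real combination of singlets. This restricts $W$ to a sum rule of a pure system. If the order exceeds the limit set by Eq.~(\ref{eq:bmax}) or (\ref{eq:cp}), all these restrictions vanish.

For a single particle, a non-zero mass-diagonal operator with vanishing restrictions would be proportional to $|t\rangle\langle s|+|s\rangle\langle t|$, with $|s\rangle$ a singlet. The mixed states would then have triplet fractions $1/2$ or $0$. Isospin fixes this fraction to $1/4$ for $\pi^0$, $\rho^0$ and $\Sigma^0$, so there is no such operator. Taking restrictions is thus injective for each particle, hence also for their tensor product, and $W=0$.

Non-linear relations can be useful for two-body decays~\cite{Gronau14}. For integrated multi-body observables, however, $U$-spin does not relate different points of phase space. The allowed vectors $O(\varepsilon)$ of rates and rate differences are then closed under sums with positive coefficients. Suppose that $\Phi(O(\varepsilon))=\mathcal{O}(\varepsilon^b)$ for all of them, and that $\Phi$ is smooth near a symmetry-limit value $O_0$. Inserting $O_0+s\,O(\varepsilon)$ and differentiating at $s=0$ gives
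\begin{align}
\nabla\Phi(O_0)\cdot O(\varepsilon)=\mathcal{O}(\varepsilon^b)\,.
\end{align}
Reversing the sign of $B$ separates rates from rate differences. The linearization of $\Phi$ therefore consists of an element of $K_b$ and an element of $C_b$. In particular, weighting integrated multi-body CP asymmetries of $D$ mesons with smooth functions of the measured branching ratios cannot remove the first-order breaking.

\section{Conclusions \label{sec:concl}}

We have found all linear $U$-spin sum rules for the rates and rate differences of charm decays into pure multiplets. For rates at third order and beyond, the formula holds for arbitrary SU(2) representations. For mixed states we have determined the highest order, but not the full list. We have also left open the second-order rate sum rules of systems with $k\ge5$, no doublet and some $u_i\ge3/2$, which do not occur in charm decays.

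The high-order amplitude sum rules of multi-body decays have no counterpart among integrated rates and CP asymmetries. For $D$ mesons, the order of the master sum rule and of the $U$-spin limit CP relations is the best that $U$-spin alone allows. More precise tests with multi-body decays will need further information, such as differential distributions, relative phases or isospin.

\end{document}
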